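\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\PP{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Automorphisms of Galois expansions]{Automorphisms of Galois
expansions of generic coverings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the automorphism group of the Galois expansion of a generic
covering $f:X\to\PP^n$ of degree $d$, for $d\ge18$ if $n=1$, $d\ge35$
if $n=2$, and $d\ge35\,n\log n$ if $n\ge3$. It is the product of $S_d$
and the group of symmetries of $f$, unless $f$ is residual to a
covering of degree $d+1$. Pluricanonical coverings in this range are
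never residual, and for $m$-canonical coverings with $n\ge2$ and
$m\ge5$ no bound on the degree is needed. This extends two theorems of
Kharlamov and Kulikov. It also corrects them: the second factor, which
they omit, can be non-trivial.
\end{abstract}

\maketitle

\section*{Introduction.}

\subsection{Terminology conventions}
We work over $\mathbb C$. A {\it covering} is a finite surjective
morphism of irreducible normal projective varieties. For a covering
$f:X\to\PP^n$ of degree $d$, we denote by $B$ its branch divisor, by
$b$ the degree of $B$, and by $u:Y\to\PP^n$ its Galois closure, which
we call the {\it Galois expansion}, following \cite{KK}.

The covering $f$ is {\it simple} if its monodromy around each component
of $B$ is a transposition. The Galois group is then $S_d$, and
$X=Y/S_{d-1}$. A simple covering is {\it generic} if $X$ and $Y$ are
smooth and the stabilizer of each point of $Y$ is a Young subgroup
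$S_{d_1}\times\dots\times S_{d_k}$, acting on the tangent space by the
sum of the standard representations of its factors and a trivial
representation. This is the definition of \cite{KK}. For $n=1$ it means
simple branching. For $n=2$ it means that $f$ has only folds and cusps,
in general position.

For $n\ge4$ a general linear projection need not be generic, since
points where the differential has corank two are expected in
codimension four. We therefore allow a larger class. An {\it $n$-node}
of a simple covering is a point of $\PP^n$ above which $Y$ is smooth,
with stabilizers generated by $n$ disjoint transpositions. We call $f$
{\it admissible} if either
\begin{itemize}
\item $f$ is generic, or
\item $n\ge3$, $f$ is simple and has an $n$-node, and $\Aut Y$ is
finite (as it is when $X$ is of general type).
\end{itemize}
The covering is {\it $m$-canonical} if $X$ is smooth and
$f^*\mathcal O(1)$ is numerically equivalent to $mK_X$. In this case
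$d=m^nK_X^n$.

There are two evident ways for $\Aut Y$ to be larger than $S_d$. First,
the group
$$
\Aut f=\{\gamma\in\Aut X\mid f\circ\gamma=\alpha\circ f
\text{ for some }\alpha\in\Aut\PP^n\}
$$
acts on the ordered fibres of $f$, hence on $Y$, and it commutes with
$S_d$. Second, call $f$ {\it residual} if there is a covering
$r:\PP^n\to W$ of degree $d+1$ such that $X$ is the normalization of
the non-diagonal part of $\PP^n\times_W\PP^n$ and $f$ is the projection
to a factor. Then $Y$ is also the Galois expansion of $r$, so $S_{d+1}$
acts on $Y$. Examples of both kinds are given in the introduction of
\cite{KK}.

\subsection{Principal results}
Kharlamov and Kulikov \cite[Theorems 0.1 and 0.2]{KK} state that
$\Aut Y=S_d$ for a generic $m$-canonical covering in two cases: $n=1$
and $d\ge1000$; and $n=2$, $m\ge2$ and $d\ge2\cdot84^2=14112$. (We
follow the numbering of the arXiv version.) These statements need a
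correction. In Subsections 2.2 and 3.4 of \cite{KK}, an element of
$\Aut f$ is assumed to fix almost all points of a fibre of $f$ over a
fixed point of $\PP^n$, but it may permute them freely. In Section
\ref{applic} we give counterexamples to both statements.

We show that in large degree the two constructions above account for
every enlargement of $S_d$, in all dimensions and without the
pluricanonical hypothesis. Put
$$
d(1)=18,\qquad d(2)=35,\qquad d(n)=35\,n\log n\quad(n\ge3),
$$
where the logarithm is natural.

\begin{thm}\label{main1}
Let $f:X\to\PP^n$ be an admissible covering of degree $d\ge d(n)$. Then
$$
\Aut Y=S_N\times\Gamma,
$$
where $N\ge d$, the Galois group $S_d$ is a standard subgroup of $S_N$,
and $\Gamma\subset\Aut f$. If $f$ is not residual, then $N=d$ and
$\Gamma=\Aut f$. If $f$ is residual, then $N>d$, and $b$ is divisible
by $d-1$ and is at most $2d(d-1)$.
\end{thm}

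\begin{thm}\label{main2}
Let $f:X\to\PP^n$ be an admissible $m$-canonical covering, $m\ge1$.
Assume that $d\ge d(n)$, or that $n=2$ and $d\ge25$. Then
$$
\Aut Y=S_d\times\Aut f.
$$
In particular, this holds with no assumption on the degree if $n\ge2$
and $m\ge5$, or if $n\ge10$ and $m\ge2$.
\end{thm}

For a general projection the second factor disappears.

\begin{thm}\label{main3}
Let $X$ be a smooth projective variety of dimension $n\ge1$ with $K_X$
ample. If $m$ is sufficiently large and $f$ is given by $n+1$ general
sections of $mK_X$, then $\Aut Y=S_d$.
\end{thm}

Some bound on the degree is necessary in Theorem \ref{main2}: in every
dimension there is a generic $1$-canonical covering of degree $n+3$ for
which $S_d$ is not normal in $\Aut Y$ (Proposition \ref{bring}). So the
threshold in that theorem is optimal up to a factor $O(\log n)$. We do
not determine the exact threshold, and the degrees below our bounds
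remain open.

From \cite{KK} we take the plan of combining a geometric bound with the
classification of finite simple groups, the use of the Hurwitz and Xiao
bounds for $n\le2$, and the divisibility of $b$ by $d-1$ as the
obstruction to $S_{d+1}$. In higher dimensions, the linear bound on
$|\Aut Y|$ proved in \cite{HMX} has a non-explicit constant, and we do
not use it. Instead we bound the centralizer of a small $2$-subgroup of
$A_d$ by counting the $n$-nodes.

\subsection{Contents of the paper}
Section \ref{groups} is group theory: it recognizes a normal
alternating subgroup from the size of one centralizer. Theorem
\ref{main1} is proved in Section \ref{proof1}, and Theorems \ref{main2}
and \ref{main3} in Section \ref{proof2}. Section \ref{applic} contains
the examples and an application to moduli.

\section{Expansions of alternating groups.}\label{groups}

\subsection{Preliminary definitions}
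Let $G$ be a finite group containing $A=A_d$. Fix an integer $s$, equal
to $0$ or at least $3$, and put $e=d-2s$ and $\sigma_i=(2i-1,2i)$. Let
$F\subset A$ be the group of products of an even number of
$\sigma_1,\dots,\sigma_s$. Put
$$
A'=\Alt\{2s+1,\dots,d\}\simeq A_e,\qquad C=C_G(F)\supset A'.
$$
For a finite group $U$, let $\iota(U)$ be the least index in $U$ of an
abelian subgroup generated by at most $s$ elements. Thus for $s=0$ we
have $F=1$, $C=G$ and $\iota(U)=|U|$.

\begin{prop}\label{prop1}
Assume that $e\ge18$ if $s=0$, and that $e\ge\max(40,2s+3)$ if $s\ge3$.
If
\begin{equation}\label{hyp}
\iota(C)<2^{e-s-2}\,\iota(A'),
\end{equation}
then $G$ has a normal subgroup $L\simeq A_N$ which contains $A$ as a
standard subgroup.
\end{prop}

The proof occupies this section. Besides the classification of finite
simple groups, it uses the following facts.
\begin{itemize}
\item[(F1)] For $e\ge9$, a non-trivial projective representation of
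$A_e$ over any field has dimension at least $e-2$
\cite[Proposition 5.3.7]{KL}. A proper subgroup of $A_e$ of index less
than $\binom e2$ is a point stabilizer \cite[Theorem 5.2A]{DM}.
\item[(F2)] (Thompson's lemma, \cite[24.2]{As}.) Let $F\times K$ act on
a $2$-group $Q$, where $F$ is a $2$-group and $K$ is generated by
elements of odd order. If $K$ centralizes $C_Q(F)$, it centralizes $Q$.
\item[(F3)] No simple group of exceptional Lie type contains $A_e$ with
$e\ge18$ (\cite{LS}; see the table in \cite[Theorem 0]{Li}).
\item[(F4)] A simple classical group with natural module of dimension
$M$ has order greater than $2^{M(M-1)/2-3}$ \cite[Corollary 4.3]{AB}.
\item[(F5)] (Borel--Tits, \cite[\S3.1]{GLS}.) If $F\ne1$ is a
$2$-subgroup of a simple group of Lie type in characteristic $2$, then
there is a parabolic subgroup $P\supset N(F)$ with $F\subset O_2(P)$,
and $C_P(O_2(P))\subset O_2(P)$.
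\item[(F6)] In odd characteristic, the fixed group of an involutory
automorphism of a connected reductive group has reductive identity
component, and its group of components is a $2$-group
\cite[\S\S8--9]{St}. By induction the same is true of the centralizer
of an elementary abelian $2$-subgroup.
\end{itemize}

The invariant $\iota$ does not increase on passing to a section, that
is, to a quotient of a subgroup. If $U_1$ is normal in $U$, then
$\iota(U)\ge\iota(U_1)\,\iota(U/U_1)$. An elementary abelian group of
order $p^r$ has $\iota\ge p^{r-s}$. The order of an abelian subgroup of
$S_e$ is at most the product of the lengths of its orbits, hence at
most $3^{e/3}$. Therefore
\begin{equation}\label{iotaA}
\iota(A')\ge\frac{e!}{2\cdot3^{e/3}}>2^e.
\end{equation}

\begin{lem}\label{small}
Let $U\subset C$ be a subgroup which is normalized by $A'$ and does not
contain $A'$. Then no section of $U$ is isomorphic to $A_e$ or is
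elementary abelian of rank $e-2$. If $U$ is solvable, then $A'$
centralizes $U$.
\end{lem}

\begin{proof}
Since $A'$ is simple, $UA'/U\simeq A'$. Thus \eqref{hyp} gives
$\iota(U)<2^{e-s-2}$, which proves the first assertion. If $U$ is
solvable, then by (F1) the group $A'$ acts trivially on each chief
factor of $UA'$ contained in $U$. The automorphisms of $U$ with this
property form a nilpotent group, and $A'$ is perfect.
\end{proof}

Let $\Fit(G)$ be the Fitting subgroup of $G$. Let $E$ be the product of
the components of $G$, which are its quasisimple subnormal subgroups,
and let $Z$ be the center of $E$. Recall that $E$ commutes with
$\Fit(G)$, that $Z\subset\Fit(G)$, and that
$C_G(E\cdot\Fit(G))\subset\Fit(G)$ \cite[\S31]{As}. There are three
cases.

\textsf{Case I.} {\it $A$ does not centralize $\Fit(G)$.}

\textsf{Case II.} {\it $A$ centralizes $\Fit(G)$ and moves some
component.}

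\textsf{Case III.} {\it $A$ centralizes $\Fit(G)$ and normalizes every
component.}

\subsection{Analysis of Case I}
Here $A$ acts faithfully on $Q=O_p(G)$ for some prime $p$. By Lemma
\ref{small}, $A'$ centralizes $C_Q(F)$. This is a contradiction if
$s=0$, and also if $p=2$, by (F2).

Let $s\ge3$ and $p$ be odd. Put $r=[d/2]\ge2s+1$, and let
$F^+\subset A$ be the group of even products of
$\sigma_1,\dots,\sigma_r$. Being a $p'$-group, $F^+$ acts non-trivially
on the Frattini quotient $V$ of $Q$. So it has an eigenvector $v\in V$
with a non-trivial character. This character is given by signs
$\varepsilon_1,\dots,\varepsilon_r$ which are not all equal. At least
$s+1$ of the signs coincide, and $A$ permutes the $\sigma_i$
arbitrarily by conjugation. We may therefore assume that
$$
\varepsilon_1=\dots=\varepsilon_{s+1}\ne\varepsilon_{s+2}.
$$
Then $F$ fixes $v$, and by coprimality $v$ lifts to $C_Q(F)$. But
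$\sigma_{s+1}\sigma_{s+2}\in A'$ sends $v$ to $-v$. Hence Case I is
impossible.

\subsection{Analysis of Case II}
From now on $A$ centralizes $Z$. Put
$E^*=\{x\in E\mid[x,F]\subset Z\}$. Taking commutators defines an
$A'$-invariant homomorphism $E^*\to\Hom(F,Z)$ with kernel $C\cap E$.
Hence
\begin{equation}\label{lift}
[E^*,E^*]\subset C,\qquad[E^*,A']\subset C.
\end{equation}
We also note that the centralizer of a transitive abelian $2$-group of
permutations is a $2$-group. Consequently,
\begin{equation}\label{orbit}
\begin{array}{l}
\text{a perfect group which commutes with $F$ and preserves}\\
\text{an $F$-orbit fixes that orbit pointwise.}
\end{array}
\end{equation}

In Case II, the group $A$ acts faithfully on the set of components. By
\eqref{orbit}, $A'$ has a non-trivial orbit $O_1,\dots,O_t$ on the set
of $F$-orbits of components, and $t\ge e$. The product in $E/Z$ of the
components belonging to $O_1$ has even order. So $F$ normalizes one of
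its Sylow $2$-subgroups and centralizes an involution in it. Lift this
involution to $x\in E^*$, and choose $a_i\in A'$ taking $O_1$ to $O_i$.

By \eqref{lift}, the elements $x^{-1}x^{a_i}$, $2\le i\le t$, lie in
$C\cap E$. Modulo $Z$ they generate an elementary abelian group of rank
$t-1$. The group $C\cap E$ does not contain $A'$, because $A'$ moves a
component. This contradicts Lemma \ref{small}.

\subsection{Analysis of Case III: the normal component}
The outer automorphism group of a simple group is solvable, so $A$
induces inner automorphisms on $E$. Since $A$ also centralizes
$\Fit(G)$, it lies in $E\cdot Z(\Fit(G))$. Since $A$ is perfect, it
lies in $E$.

Choose a component $L$ such that $A$ projects non-trivially to the
factor $\bar L=L/Z(L)$ of $E/Z$. Let $U$ be the derived group of the
preimage in $L$ of the projection of $A'$. By \eqref{lift},
$U\subset C$. Moreover, $U$ is normalized by $A'$ and has a section
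$A_e$. Lemma \ref{small} gives $A'\subset U$, and hence $A\subset L$.
A conjugate of $L$ other than $L$ would commute with $A$ and have a
section $A_e$, again contradicting the lemma. Thus $L$ is normal in
$G$.

We identify $A$ with its image in $\bar L$ and put
$\bar C=C_{\bar L}(F)$. We shall use two consequences of \eqref{lift}.
\begin{itemize}
\item[(a)] The derived group of $\bar C$ is a section of $C$.
\item[(b)] If $A'$ normalizes a solvable subgroup of $\bar C$, then it
centralizes that subgroup.
\end{itemize}
To prove (b), let $U\subset L$ be the preimage of the subgroup. Lemma
\ref{small} applied to $[U,A']$ gives $[U,A',A']=1$. Since $A'$ is
perfect, the three subgroups lemma gives $[U,A']=1$.

\subsection{Analysis of Case III: sporadic groups and groups of Lie type}
For $s=0$, inequality \eqref{hyp} reads $|G|<2^{d-3}d!$.

The only sporadic groups of order divisible by $18!/2$ are the Baby
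Monster and the Monster. Divisibility by $d!/2$ forces $d\le20$ and
$d\le32$ respectively, so $s=0$. The orders of these two groups exceed
$10^{33}>2^{17}\,20!$ and $10^{53}>2^{29}\,32!$. Hence $\bar L$ is not
sporadic. By (F3) it is not exceptional.

Suppose that $\bar L$ is classical, in characteristic $p$. If $s=0$,
then (F1) and (F4) give
$$
|\bar L|>2^{(d-2)(d-3)/2-3}>2^{d-3}d!,
$$
a contradiction.

If $s\ge3$ and $p=2$, take $P$ as in (F5) and put $Q=O_2(P)$. Then
$A'\subset P$. By (b), $A'$ centralizes $C_Q(F)$. By (F2), it
centralizes $Q$, which contradicts (F5).

Finally, let $s\ge3$ and $p$ be odd. Write
$\bar L=O^{p'}(\mathbf G^\varphi)$, where $\mathbf G$ is an adjoint
simple algebraic group and $\varphi$ is a Frobenius endomorphism. By
(F6), the identity component $\mathbf C$ of $C_{\mathbf G}(F)$ is
reductive and contains $A'$. The group
$O^{p'}(\mathbf C^\varphi)\subset\bar C$ is a central product of groups
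of Lie type in characteristic $p$. It contains $A'$, because the
quotient of $\mathbf C^\varphi$ by it is abelian. So $A'$ embeds in a
simple group $L_1$ of Lie type in characteristic $p$ which, by (a), is
a section of $C$.

By (F3) and (F1), $L_1$ is classical and its natural module has
dimension at least $e-2$. This module has a totally singular subspace
of dimension $w\ge(e-4)/2$ (any subspace of half dimension will do in
the linear case). The stabilizer of that subspace contains an
elementary abelian $p$-group of rank $\binom w2$. Since $e\ge40$, we
get
$$
\iota(C)\ge3^{(e-4)(e-6)/8-s}>3^{e-s}\,e!,
$$
contrary to \eqref{hyp}.

\subsection{Analysis of Case III: alternating groups}
We are left with $\bar L=A_N$. Let $\Omega$ be the set of $F$-orbits in
$\{1,\dots,N\}$. Divide $\Omega$ into classes of isomorphic $F$-sets;
each class is preserved by $A'$. The group $\bar C$ contains the
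product of the alternating groups of these classes.

Each non-trivial orbit of $A'$ in $\Omega$ has at least $e$ elements.
If $A'$ moved $2e$ or more elements of $\Omega$, then by (a) the group
$C$ would have a section $A_e\times A_e$. This would give
$\iota(C)\ge\iota(A')^2$, contradicting \eqref{hyp} and \eqref{iotaA}.
So $A'$ has exactly one non-trivial orbit in $\Omega$, and by (F1) it
is the natural one.

By \eqref{orbit}, each point $\omega\in\{1,\dots,N\}$ is now fixed by
$\Alt(J)$ for some $J\subset\{2s+1,\dots,d\}$ with $|J|\ge e-1$. Any
two subsets of $\{1,\dots,d\}$ of size at least $e-1$ meet, since
$2(e-1)>d$. Their alternating groups therefore generate the alternating
group of their union. So among the sets $J\subset\{1,\dots,d\}$ of size
at least $e-1$ for which $\Alt(J)$ fixes $\omega$, there is a largest
one, $J(\omega)$.

We have $J(a\omega)=aJ(\omega)$ for $a\in A$, and each $J(a\omega)$
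omits at most one point of $\{2s+1,\dots,d\}$. Hence
$|J(\omega)|\ge d-1$, and every $A$-orbit is trivial or natural. Each
natural orbit contributes a non-trivial $A'$-orbit to $\Omega$, so
there is only one. Thus $A\subset A_N$ is standard.

In the double cover of $A_N$, a product of two disjoint transpositions
lifts to elements of order $4$. Since $A\subset L$, it follows that
$L=A_N$. This proves Proposition \ref{prop1}.\qed

\section{Proof of Theorem \ref{main1}.}\label{proof1}

\subsection{Invariants and reflections}
Let $f$ be admissible, with $d\ge18$ and $d>n+2$. Put $G=\Aut Y$ and
$H=S_d$. Let $h$ be the class of $u^*\mathcal O(1)$, so that $h^n=d!$.
The Hurwitz formula, applied to $f$ over a general line and to $u$,
gives
\begin{equation}\label{KY}
b\ge2d-2,\qquad2K_Y\sim(b-2n-2)h.
\end{equation}
So $K_Y$ is ample, and $G$ preserves the numerical class of $h$. The
group $G$ is finite: by ampleness if $f$ is generic, and by assumption
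otherwise.

An element of $G$ commuting with $H$ descends to $X$ and to $\PP^n$. If
it acts trivially on $X$, it lies in the center of $H$ and is trivial.
Hence $C_G(H)=\Aut f$. All automorphisms of $H$ are inner, so
\begin{equation}\label{normalizer}
N_G(H)=H\times\Aut f.
\end{equation}

Let $D$ be the set of conjugates in $G$ of a transposition of $H$. For
$\tau\in D$, let $R_\tau$ be the divisorial part of the fixed locus of
$\tau$. Two distinct $R_\tau$ have no common component, because the
pointwise stabilizer of a prime divisor is cyclic. Since $f$ is simple,
$D\cap H$ is the set of transpositions, and
$u^*B=2\sum_{\sigma\in D\cap H}R_\sigma$. Therefore
\begin{equation}\label{degR}
R_\tau\cdot h^{n-1}=b\,(d-2)!\qquad\text{for all }\tau\in D.
\end{equation}

The next lemma is a variant of the Castelnuovo--Severi argument.

\begin{lem}\label{coset}
A coset of $H$ other than $H$ contains at most $2d(d-1)/b\le d$
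elements of $D$. In particular, if $H$ is not normal in $G$, then
$b\le2d(d-1)$.
\end{lem}

\begin{proof}
Since $D$ consists of involutions, it suffices to treat cosets $Hg$.
If $g\notin H$, then $u\circ g\ne u$. So for some homogeneous
coordinates $x_i,x_j$, pulled back to $Y$, the section
$x_i\,g^*x_j-x_j\,g^*x_i$ is non-zero. Its divisor is numerically $2h$.
It contains $R_\tau$ for each $\tau\in D\cap Hg$, because
$u\circ g=u\circ\tau$ coincides with $u$ on $R_\tau$. Now intersect
with $h^{n-1}$ and use \eqref{degR}.
\end{proof}

\subsection{Reduction to the alternating group}

\begin{lem}\label{reduction}
Suppose that $G$ has a normal subgroup $L\simeq A_N$ containing $A=A_d$
as a standard subgroup. Then the conclusions of Theorem \ref{main1}
hold.
\end{lem}

\begin{proof}
Conjugation defines a homomorphism $G\to\Aut L=S_N$, whose kernel we
call $\Gamma$. The image of $\sigma=(1,2)\in H$ is $(1,2)\varepsilon$,
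where $\varepsilon$ permutes $\{d+1,\dots,N\}$ and $\varepsilon^2=1$.

Suppose that $\varepsilon\ne1$, and let $\varepsilon'$ be obtained from
$\varepsilon$ by deleting one transposition. For each product
$\rho\in A$ of two disjoint transpositions, some $L$-conjugate of
$\sigma$ has image $\rho\varepsilon'$. These $3\binom d4$ elements of
$D$ lie in $L\sigma$, and their images lie in one coset of $A$. So they
themselves lie in one coset of $A$. They are not in $H$, since a
transposition of $H$ moves only two of the symbols $1,\dots,d$. This
contradicts Lemma \ref{coset}.

Hence $\varepsilon=1$. The group $S=L\langle\sigma\rangle$ maps
isomorphically onto $S_N$, it contains $H$ as a standard subgroup, and
$G=S\Gamma$. For $c\in\Gamma$, the $\binom d2$ elements $c^{-1}(i,j)c$
of $D$ lie in one coset of $A$. By Lemma \ref{coset} they lie in $H$.
Comparing images in $S_N$, we get $c^{-1}(i,j)c=(i,j)$. So $\Gamma$
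centralizes $H$ as well as $L$. Thus $G=S\times\Gamma$ and
$\Gamma\subset\Aut f$.

If $N=d$, then $\Gamma=\Aut f$ by \eqref{normalizer}, and $f$ is not
residual because $H$ is normal. If $N>d$, then $f$ is residual, with
$W=Y/S_{d+1}$, and $b\le2d(d-1)$ by Lemma \ref{coset}. In this case put
$B'=u(R_{(d,d+1)})$. The map $u$ is unramified over the generic points
of $B'$, so
$$
u^*B'=\sum_{i=1}^dR_{(i,d+1)}.
$$
By \eqref{degR}, $d!\deg B'=d\,b\,(d-2)!$, that is, $b=(d-1)\deg B'$.
\end{proof}

If $H$ is normal in $G$, the lemma applies with $L=A$. We may therefore
assume that
\begin{equation}\label{bbound}
b\le2d(d-1),
\end{equation}
and it remains to verify the hypotheses of Proposition \ref{prop1}.

\subsection{Curves and surfaces}\label{low}
Let $n\le2$ and take $s=0$. Then \eqref{hyp} says that $(G:H)<2^{d-3}$.

For $n=1$, the Hurwitz bound $|G|\le42\deg K_Y$, together with
\eqref{KY} and \eqref{bbound}, gives
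$$
(G:H)\le21(b-4)<42d(d-1)<2^{d-3}\qquad(d\ge18).
$$
For $n=2$, Xiao's bound $|G|\le42^2K_Y^2$ for minimal surfaces of
general type \cite{Xi} gives
\begin{equation}\label{xiao}
(G:H)\le42^2\Bigl(\frac b2-3\Bigr)^2.
\end{equation}
By \eqref{bbound} this is at most $42^2(d^2-d-3)^2$, which is less than
$2^{d-3}$ for $d\ge35$.

\subsection{Existence of $n$-nodes}
In higher dimensions we first show that the generic coverings in our
range have $n$-nodes. For ordinary nodes of the branch curve of a
surface, the sharper bound $d\ge6$ is due to Kulikov; see
\cite[Theorem 1]{Ku}.

\begin{lem}\label{exist}
A generic covering of $\PP^n$, $n\ge2$, of degree $d\ge24n$ has an
$n$-node.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_d:Y\to X$ be the natural projections, and let $R$ be
the ramification divisor of $f$. Write $R_{ij}$ for $R_{(i,j)}$, and
put $\Theta_i=\sum_{j\ne i}R_{ij}$. Let $h_X$ be the class of
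$f^*\mathcal O(1)$. The divisor $R\sim K_X+(n+1)h_X$ is nef by Mori's
cone theorem. The Hodge index theorem gives
\begin{equation}\label{hodge}
R^2h_X^{n-2}\le b^2/d.
\end{equation}

Take $y\in R_{12}$, and let $J\ni1,2$ be the corresponding block of its
stabilizer. In linearizing coordinates, $S_J$ permutes variables $z_j$,
$j\in J$, with sum zero. Let $a_2,\dots,a_{|J|}$ be their elementary
symmetric functions. Local coordinates at $p_1(y)$ are given by
$z_1,a_2,\dots,a_{|J|-1}$ and invariants of the remaining variables,
and $f$ replaces $z_1$ by $a_{|J|}$.

It follows that $p_1^*R=\Theta_1$, and that $df$ has corank one at
$p_1(y)$. The kernel of $df$ is spanned by the image of the normal
vector $\partial/\partial z_1-\partial/\partial z_2$ to $R_{12}$. So on
$R_{12}$ there is an exact sequence of vector bundles
$$
0\to\mathcal O(R_{12})\to p_1^*T_X\to u^*T_{\PP^n}\to\mathcal Q\to0,
$$
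where $\mathcal Q$ is a globally generated line bundle. Taking
determinants, we find that
\begin{equation}\label{nef}
(\Theta_1+R_{12})|_{R_{12}}\quad\text{is nef}.
\end{equation}

For $0\le k\le n$, let $T_k\subset Y$ be the common fixed locus of
$\sigma_1,\dots,\sigma_k$. If non-empty, it is smooth of pure
codimension $k$, and its generic points have stabilizer
$\langle\sigma_1,\dots,\sigma_k\rangle$. Let $S_{d-2k}$ permute the
indices greater than $2k$, and put
$$
V_k=T_k/S_{d-2k},\qquad t_k=\frac{T_k\cdot h^{n-k}}{(d-2k)!}.
$$
Thus $t_k$ is the degree of $\mathcal O(1)$ on $V_k$, with $t_0=1$ and
$t_1=b$. We must show that $t_n>0$.

Fix $1\le k\le n-1$, and let $\gamma$ be the $1$-cycle
$T_k\cdot h^{n-k-1}$. We claim that
\begin{equation}\label{theta}
\Theta_{2k}\cdot\gamma\le(d-2k)!\,\frac{b^2}d\,t_{k-1}.
\end{equation}
The projection $p_{2k}$ and the inclusion $T_k\subset T_{k-1}$ define a
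map $V_k\to R\times V_{k-1}$. It is birational onto a union of
components of $R\times_{\PP^n}V_{k-1}$, and these have the expected
dimension $n-k$. Indeed, at a generic point of the image of $V_k$ in
$\PP^n$, the divisor $B$ has $k$ transversal branches; $R$ maps onto
one of them, and $V_{k-1}$ onto the intersection of the others.

Since $T_{\PP^n}$ is globally generated, all contributions to the
intersection of $R\times V_{k-1}$ with the diagonal of
$\PP^n\times\PP^n$ are non-negative \cite[\S12.2]{Fu}. Intersect with
$R\cdot h_X^{n-k-1}$, a product of nef classes from the first factor.
This gives
$$
\frac{\Theta_{2k}\cdot\gamma}{(d-2k)!}\le(R^2h_X^{n-2})\,t_{k-1},
$$
and \eqref{theta} follows from \eqref{hodge}.

By symmetry, $\theta=\Theta_i\cdot\gamma$ is the same for all
$i\le2k$. By \eqref{nef}, $R_{\sigma_l}\cdot\gamma\ge-\theta$ for
$l\le k$. All other $R_{ij}$ meet $\gamma$ non-negatively. Hence
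$$
\sum_{i<j,\ i\le2k}R_{ij}\cdot\gamma
=2k\theta-\sum_{i<j\le2k}R_{ij}\cdot\gamma\le3k\theta.
$$
Each $R_{ij}$ with $i,j>2k$ cuts $T_k$ transversally in a translate of
$T_{k+1}$. Together these divisors contribute $(d-2k)!\,t_{k+1}/2$.
Since $\sum_{i<j}R_{ij}\equiv\frac b2h$, inequality \eqref{theta} gives
$$
t_{k+1}\ge b\,t_k-\frac{6k\,b^2}d\,t_{k-1}.
$$
If $t_k\ge b\,t_{k-1}/2$, the right side is at least
$(1-12k/d)\,b\,t_k\ge b\,t_k/2$. By induction, $t_n>0$.
\end{proof}

\subsection{Counting the $n$-nodes}
Let $n\ge3$ and $d\ge d(n)$. By Lemma \ref{exist}, or by assumption,
$f$ has an $n$-node. We use the notation of Section \ref{groups} with
$s=n$, and we put $P=\langle\sigma_1,\dots,\sigma_n\rangle$.

\begin{lem}\label{count}
We have $\iota(C)\le b^n\,e!$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of smooth points of $Y$ fixed by $F$. It is
non-empty, and $C$ acts on it.

We claim that $H_y=P$ for each $y\in\Sigma$. Since $Y/H$ is smooth,
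$H_y$ is generated by reflections (Chevalley--Shephard--Todd). Since
$f$ is simple, these are transpositions. So $H_y$ is a Young subgroup
whose transpositions act as reflections. It contains $F$, hence $P$.
Suppose that it contained a further transposition. The roots of this
transposition and of $\sigma_1,\dots,\sigma_n$ would have the Gram
matrix of type $A_1^{n+1}$, $A_2\times A_1^{n-1}$ or
$A_3\times A_1^{n-2}$. These matrices are non-degenerate, which is
impossible in dimension $n$. This proves the claim.

Thus $\Sigma$ lies over the $n$-nodes. The fibre over an $n$-node has
$d!/2^n$ points, distributed evenly among the $d!/(2^n\,n!\,e!)$
conjugates of $P$. So it contains $n!\,e!$ points of $\Sigma$.

At an $n$-node, $B$ is a normal crossing divisor with $n$ branches. For
$0\le j<n$, let $\phi_j$ be a general linear combination of the $j$-th
partial derivatives of the equation of $B$. Near an $n$-node, these
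derivatives vanish simultaneously exactly where $B$ has multiplicity
greater than $j$, and this locus has codimension $j+1$. By induction on
$j$, any finitely many given $n$-nodes are isolated common zeros of
$\phi_0,\dots,\phi_{n-1}$. The multiplicity of $\phi_j$ at an $n$-node
is at least $n-j$, so each of these zeros counts at least $n!$ times.
By B\'ezout's theorem there are at most $b^n/n!$ nodes of this kind.
Hence $|\Sigma|\le b^n\,e!$.

Finally, let $y\in\Sigma$. The group $P$ acts on $T_yY$ as the group of
diagonal sign matrices. Since $n\ge3$, its $n$ characters remain
distinct on $F$. The finite group $C_y$ acts faithfully on $T_yY$ and
commutes with $F$, so it is diagonal. It is therefore abelian and
generated by at most $n$ elements, and $(C:C_y)\le|\Sigma|$.
\end{proof}

By Lemma \ref{count} and \eqref{iotaA}, condition \eqref{hyp} follows
from
$$
8\,(2b)^n<(8/3)^{e/3}.
$$
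Put $x=d/n$, so that $x\ge35\log n>38$ and $e=n(x-2)$. By
\eqref{bbound}, $2b<(2nx)^2$. So it suffices to check that
$$
\frac{\log8}n+2\log n+2\log(2x)<\frac{x-2}3\,\log\frac83.
$$
The left side is at most $0.7+2x/35+2\log(2x)$, and the right side
exceeds $0.326(x-2)$. The resulting inequality holds at $x=38$, and by
differentiation for all larger $x$. Also $e>36n\ge\max(40,2n+3)$. Thus
Proposition \ref{prop1} applies, and Lemma \ref{reduction} completes
the proof of Theorem \ref{main1}.\qed

\section{Proofs of Theorems \ref{main2} and \ref{main3}.}\label{proof2}

\subsection{Pluricanonical coverings}
If $f$ is simple and $m$-canonical, then
$$
b=\bigl(K_X+(n+1)h_X\bigr)\cdot h_X^{n-1}=(n+1)d+\frac dm.
$$
For $n=2$ this gives $b\le4d$. Then \eqref{xiao} yields
$(G:H)\le42^2(2d-3)^2$, which is less than $2^{d-3}$ for $d\ge25$. So
the conclusion of Theorem \ref{main1} holds under either hypothesis of
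Theorem \ref{main2}.

Modulo $d-1$, the number $b$ is congruent to $n+2$ if $m=1$, and to
$n+1+d/m$ if $m\ge2$. Since $d>2n+4$, both residues lie strictly
between $0$ and $d-1$. Hence $f$ is not residual, and
$\Aut Y=S_d\times\Aut f$.

The last assertion of Theorem \ref{main2} follows from $d\ge m^n$.
Indeed, $5^2=25$, while $5^n\ge d(n)$ for $n\ge3$ and $2^n\ge d(n)$ for
$n\ge10$.\qed

\subsection{General projections}
Let $m$ be large, and let $f$ be given by a general subspace
$V\subset H^0(mK_X)$ of dimension $n+1$. Over a general line, $f$ is a
general pencil of hyperplane sections of a smooth curve, so $f$ is
simple. It is generic for $n=1$, and also for $n=2$ by \cite{KuKu}.

Let $n\ge3$. Choose distinct points $x_1,\dots,x_n\in X$, with local
coordinates $z_1,\dots,z_n$ at each of them. Take sections
$s_0,\dots,s_n$ which are general subject to the conditions
$$
(s_0:\dots:s_n)=(1:z_1:\dots:z_i^2:\dots:z_n)
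\quad\text{modulo }\mathfrak m_{x_i}^3,\qquad1\le i\le n.
$$
For large $m$, Bertini's theorem shows that $s_1,\dots,s_n$ meet
transversally away from the $x_i$, and that $s_0$ does not vanish at
their common zeros. The fibre over $(1:0:\dots:0)$ then consists of
unramified points and of $n$ folds with transversal images. Having such
a fibre is a constructible condition on $V$, and it persists under
small perturbations. So it holds for a general $V$, and $f$ has an
$n$-node. As $X$ is of general type, $f$ is admissible.

The group $\Aut X$ is finite, and its non-trivial elements act on
$H^0(mK_X)$ by non-scalar maps. None of them preserves a general $V$,
so $\Aut f=1$. Theorem \ref{main3} now follows from Theorem
\ref{main2}.\qed

\section{Examples and applications.}\label{applic}

\subsection{The factor $\Aut f$ cannot be omitted}

\begin{prop}\label{curves}
For every $g\ge0$ and $d\ge3$ there is a generic covering
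$f:X\to\PP^1$ of degree $d$, with $X$ of genus $g$, such that
$\Aut f\ne1$.
\end{prop}

\begin{proof}
Choose $t=d+g-1$ transpositions $\tau_1,\dots,\tau_t$ generating $S_d$.
Every permutation is a product of two elements of order at most two. So
we can write $\tau_1\cdots\tau_t\,\rho_0\rho_\infty=1$ with
$\rho_0^2=\rho_\infty^2=1$. Take the covering of $\PP^1$ with monodromy
$\tau_i$ at $t$ points of $\mathbb C^*$, and with monodromy
$\rho_0,\rho_\infty$ at $0,\infty$.

Let $f$ be its normalized pull-back under $z\mapsto z^2$. Then $f$ is
unramified over $0$ and $\infty$, and it is simply branched at $2t$
points. Its monodromy group contains all the $\tau_i$, so $X$ is
connected, and the Hurwitz formula shows that its genus is $g$. The
involution $z\mapsto-z$ lifts to an element of $\Aut f$.
\end{proof}

For $g\ge2$ and $d=m(2g-2)$ this covering is $m$-canonical. Thus
\cite[Theorem 0.1]{KK} fails for every pair $(g,m)$ in its range. The
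next example contradicts \cite[Theorem 0.2]{KK}.

\begin{prop}\label{surfaces}
Let $X\subset\PP^3$ be the Fermat quintic. For every sufficiently large
$m$ there is a generic $m$-canonical covering $f:X\to\PP^2$ such that
$\Aut f$ has an element of order $5$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive fifth root of unity. The automorphism
$\gamma=\operatorname{diag}(1,\zeta,\zeta^2,\zeta^3)$ generates a group
acting freely on $X$. For $i=0,1,2$, let $s_i$ be a general element of
the $\zeta^i$-eigenspace of $\gamma$ in $H^0(mK_X)$, and put
$f=(s_0:s_1:s_2)$. Then $f\circ\gamma=\alpha\circ f$, where
$\alpha=\operatorname{diag}(1,\zeta,\zeta^2)$.

Each eigenspace is the space of sections of a line bundle on
$X/\langle\gamma\rangle$ which is numerically $m$ times the canonical
class. So for large $m$ the $3$-jets of the $s_i$ can be prescribed
independently at any three points in distinct orbits. For points in
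distinct orbits, the usual dimension count then excludes the following:
\begin{itemize}
\item a common zero, or a critical point other than a fold or a cusp
(three conditions at one point);
\item two critical points in one fibre, other than two folds with
transversal images (five conditions at two points);
\item three critical points in one fibre (seven conditions at three
points).
\end{itemize}
If two points of one orbit lie in the same fibre, their image is fixed
by $\alpha$ and is a coordinate point. The zero curves of any two of
the $s_i$ meet transversally, so such a fibre has no critical points.
Hence $f$ is generic.
\end{proof}

\subsection{The degree cannot be arbitrary}
The following varieties are higher-dimensional analogues of Bring's
curve. The case $n=1$ is studied in \cite{KLT}.

\begin{prop}\label{bring}
For all $n\ge1$ and $d\ge3$ there is a generic covering of $\PP^n$ of
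degree $d$ whose Galois group is a standard subgroup of a group
$S_{d+n+1}\subset\Aut Y$. For $d=n+3$ this covering is $1$-canonical.
\end{prop}

\begin{proof}
Put $N=d+n+1$, and define $Y\subset\PP^{N-1}$ by the equations
$\sum_iz_i^k=0$, $1\le k\le d$. By Vandermonde's determinant, the
coordinates of a point of $Y$ take more than $d$ distinct non-zero
values. It follows that the Jacobian matrix has rank $d$, so $Y$ is a
smooth connected complete intersection of dimension $n$. It also
follows that the last $n+1$ coordinates define a morphism
$u:Y\to\PP^n$.

These coordinates determine the symmetric functions of
$z_1,\dots,z_d$, so $u$ is the quotient by $S_d$. The stabilizers are
Young subgroups. Since the equations are invariant, each tangent
representation is the permutation representation with some trivial
summands removed. So the covering $X=Y/S_{d-1}\to\PP^n$ is generic.
Finally, $X$ is a hypersurface of degree $d$ in $\PP^{n+1}$, and
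$K_X=(d-n-2)h_X$.
\end{proof}

\subsection{Saturated components}
In \cite{KK}, a component of the moduli space of $S_d$-manifolds is
called {\it saturated} if $S_d$ is the full automorphism group of each
of its members.

\begin{cor}
Let $Y$ be the Galois expansion of a generic $m$-canonical covering
$X\to\PP^n$ of degree $d\ge3$.
\begin{itemize}
\item[(i)] If $n=1$, the component of $Y$ is not saturated.
\item[(ii)] If $n=2$, $m\ge5$, and all surfaces deformation equivalent
to $X$ have trivial automorphism group, then the component of $Y$ is
saturated.
\end{itemize}
\end{cor}

\begin{proof}
By Clebsch's theorem, the simple coverings of $\PP^1$ of given degree
and genus form a connected family. So (i) follows from Proposition
\ref{curves}.

By \cite[Proposition 4.1]{KK}, each member $Y_t$ of an $S_d$-deformation
of $Y$ is the Galois expansion of a generic covering $X_t\to\PP^2$,
and the surfaces $X_t=Y_t/S_{d-1}$ form a deformation of $X$. By
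\eqref{KY}, being $m$-canonical is a linear relation between $K_{Y_t}$
and the pull-back of $K_{X_t}$ in rational cohomology. It therefore
holds for all $t$, and (ii) follows from Theorem \ref{main2}.
\end{proof}

For example, (ii) applies to the fake projective planes with trivial
automorphism group \cite{CS}, since they are rigid.

\end{document}
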